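\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dp}{\mathcal D'}
\newcommand{\lag}{\mathfrak l}
\newcommand{\nun}{n_{\mathrm u}}
\newcommand{\Nall}{N_{\mathrm{all}}}
\newcommand{\Nae}{N_{\mathrm{ae}}}
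\newcommand{\ddt}{(\tfrac{\mathrm d}{\mathrm dt})}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Sharp excitation orders in the fundamental lemma]{Sharp excitation orders in the\\ continuous-time fundamental lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous-time fundamental lemma represents a controllable linear system of McMillan degree $n$ by a data Gramian of depth $L$, provided that the input is smooth and persistently exciting of order $L+n$. We determine how much excitation is required. For square integrable data, and without assuming controllability, we characterize the inputs for which the representation holds for almost every initial state. For all other inputs it fails for every initial state. For controllable systems with several inputs, order $L+\lceil n/2\rceil$ suffices, and this is optimal for all $n$ and $L$. For an individual system we express the optimal order through invariant factors when $2L>n$, and we show that no such formula exists for all $L$. Finally, we find the exact superexponential decay rate of the optimality gap in the associated polynomial approximation of the linear-quadratic regulator.
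\end{abstract}

\maketitle

\section{Introduction}

By the fundamental lemma of Willems et al.~\cite{WRMD}, one sufficiently exciting experiment on a controllable discrete-time linear system determines all its trajectories of a given length. Continuous-time versions were obtained in \cite{LM,RCW2} and by Schmitz, Faulwasser, Rapisarda and Worthmann~\cite{SFRW}, whose formulation is our starting point; see \cite{RSW} for a recent development and \cite{EZW,Wak} for derivative-free approaches. The main theorem of \cite{SFRW} concerns the Gramian of the derivatives of order less than $L$ of a measured trajectory. This Gramian represents a controllable behavior of McMillan degree $n$ if the input lies in $H^{L+n-1}$ and is persistently exciting of order $L+n$.

Several works ask whether the excess $n$ is needed. In discrete time, Yu et al.~\cite{Yu} replace $n$ by the degree of the minimal polynomial of the state matrix, and they also treat uncontrollable systems. Shakouri et al.~\cite{SWC} show that order $L+n$ is necessary for an input that is to work for all controllable systems and all initial states. For a single input, Markovsky et al.~\cite{MPD} found that the excess matters only for nongeneric initial states. Yang and Lee~\cite{YL} show for single-input single-output systems, also in continuous time, that order $L$ suffices for almost all initial states if the system shares no eigenvalue with the input generator. To our knowledge, the corresponding optimal order for several inputs has not been determined.

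We first give a necessary and sufficient condition for an input to produce informative data from almost every initial state (Theorem~\ref{thm:crit}). It requires neither smoothness nor controllability. From it we derive the optimal excitation orders (Theorem~\ref{thm:main}). For controllable systems with at least two inputs the answer is $L+\lceil n/2\rceil$. Thus a generic initial state saves half of the excess, but in general no more. We also obtain the optimal order for each individual system, controllable or not, when $2L>n$. If all initial states are to be covered, the continuous-time counterpart of the bound of Yu et al.\ turns out to be optimal for every controllable system. Lastly, \cite{SFRW} proves that polynomial trajectories of degree less than $N$ solve a linear-quadratic regulator (LQR) problem up to a gap $O(N^{-k})$ for every $k$. We replace this estimate by an asymptotic equality (Theorem~\ref{thm:gap}).

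Section~\ref{sec:sys} contains the algebraic tools. Section~\ref{sec:FL} treats the fundamental lemma, Section~\ref{sec:LQR} the LQR problem, and Section~\ref{sec:concl} concludes.

\medskip
\noindent\textbf{Notation}:
Let $\I=(-1,1)$. The space $\Dp$ of real distributions on $\I$ is an $\R[s]$-module, with $s$ acting by differentiation. Modules and homomorphisms are over $\R[s]$, whereas $\dim$ denotes the dimension over $\R$. We write $\Lambda_k(f)=\col(f,\dots,f^{(k-1)})$ and $\norm{\cdot}$ for the $L^2$-norm. The orthogonal projection onto polynomials of degree less than $k$ is $P_k$. The degree of a nonzero rational vector $f$ is the integer $\alpha$ for which $\lim_{s\to\infty}s^{-\alpha}f(s)$ is finite and nonzero; this limit is the leading coefficient of $f$. We set $\deg0=-\infty$, and $\cP_j=\{f\in\cP\mid\deg f<j\}$ for a module $\cP$ of rational vectors. The unit row vectors are $\mathbf e_i$.

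\section{Linear differential systems}\label{sec:sys}

\subsection{Behaviors}
Consider a system
\begin{equation}\label{eq:sys}
\dot x=Ax+Bu,\qquad y=Cx+Du
\end{equation}
with $n\ge1$ states, $m\ge1$ inputs and $p$ outputs, where $(A,C)$ is observable. Its behavior $\B$ consists of all $w=\col(u,y)\in L^2(\I,\R^{m+p})$ that satisfy \eqref{eq:sys} for some $x\in H^1(\I,\R^n)$. A trajectory is determined by $u$ and $x^0=x(-1)$. The McMillan degree of $\B$ is $n$, and $\B$ is controllable if and only if $(A,B)$ is; see \cite{PW}. With $\cO_k=\col(C,CA,\dots,CA^k)$, the lag $\lag$ is the least $k$ for which $\cO_{k-1}$ is injective.

Let $\mu_1,\mu_2,\dots$ be the invariant factors of the restriction of $A$ to the reachable subspace, ordered so that $\mu_{i+1}\mid\mu_i$ and continued by ones. Put $\delta_i=\deg\mu_i$. Let $\tau$ be the characteristic polynomial of the map induced by $A$ modulo the reachable subspace, and put $\nun=\deg\tau$. Then $n=\nun+\sum_i\delta_i$. The following weakening of the Hautus test will replace controllability:
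\begin{equation}\label{eq:H}
\rank\begin{bmatrix}\lambda I-A&B\end{bmatrix}\ge n-1\qquad\text{for all }\lambda\in\C.
\end{equation}

\subsection{The system module}
Following Fliess~\cite{Fl} and Oberst~\cite{Ob}, we view trajectories as homomorphisms. Let
\[
\cM=\R^{1\times n}\times\R[s]^{1\times m},\qquad s\cdot(\zeta,\eta)=(\zeta A,\ \zeta B+s\eta).
\]
By \eqref{eq:sys}, each $w\in\B$ defines a homomorphism
\[
\phi_w:\cM\to\Dp,\qquad\phi_w(\zeta,\eta)=\zeta x+\eta\ddt u .
\]
We identify $\cU=\R[s]^{1\times m}$ with the submodule $\{\zeta=0\}$ of $\cM$. The \emph{annihilator} of an input $u$ is $\cN(u)=\{\eta\in\cU\mid\eta\ddt u=0\}$.

The map $\iota(\zeta,\eta)=\zeta(sI-A)^{-1}B+\eta$ is a homomorphism from $\cM$ onto a module $\cF\subset\R(s)^{1\times m}$, and it is the identity on $\cU$. Its kernel is
\[
\cT=\{(\zeta,0)\mid\zeta A^jB=0\text{ for all }j\ge0\}.
\]
Thus $\dim\cT=\nun$ and $\tau\cT=0$. The module $\cT$ is cyclic if and only if its complex eigenspaces are one-dimensional, which is condition \eqref{eq:H}. Since $\cF/\cU$ is dual to the reachable subspace,
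\begin{equation}\label{eq:FU}
\cF/\cU\cong\bigoplus_i\R[s]/(\mu_i).
\end{equation}
For $L\ge1$, the space $\cM_L=\{(\zeta,\eta)\mid\deg\eta<L\}=\iota^{-1}(\cF_L)$ has dimension $Lm+n$.

We use two standard facts. First, for monic $g$ the module $\ker g\ddt\subset\Dp$ is isomorphic to $\R[s]/(g)$. Hence every finitely generated torsion submodule of $\Dp$ is cyclic. Second, every finitely generated module $\cP\subset\R(s)^{1\times m}$ has a \emph{reduced} basis $f_1,\dots,f_k$, that is, one with linearly independent leading coefficients~\cite{Fo}. With $\alpha_i=\deg f_i$, such a basis satisfies
\begin{equation}\label{eq:red}
\deg\sum_ic_if_i=\max_i(\deg c_i+\alpha_i),\qquad\dim\cP_j=\sum_i\max\{j-\alpha_i,0\}.
\end{equation}

\begin{lemma}\label{lem:input}
Let $\cN\subset\cU$ be a submodule such that the torsion part of $\cU/\cN$ is cyclic. Then $\cN=\cN(u)$ for an input $u$ that extends to an entire function.
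\end{lemma}
\begin{proof}
Write $\cU/\cN\cong\R[s]/(a)\oplus\R[s]^r$. Map the first summand isomorphically onto $\ker a\ddt$, and map the free generators to $\exp(jt^2)$, $j=1,\dots,r$. A nonzero operator $q\ddt$ multiplies $\exp(jt^2)$ by a nonzero polynomial. Comparing growth as $t\to\infty$ therefore shows that the resulting homomorphism is injective. Take for $u_i$ the image of $\mathbf e_i$.
\end{proof}

The next lemma decides when a homomorphism can be extended so that it is injective on a given subspace.

\begin{lemma}\label{lem:ext}
Let $\cY\subset\cX$ be modules with $\dim\cX/\cY<\infty$, let $S\subset\cX$ be a finite-dimensional subspace, and let $\phi_0:\cX\to\Dp$ be a homomorphism. Let $\Phi$ be the affine space of homomorphisms $\cX\to\Dp$ that agree with $\phi_0$ on $\cY$, and put $S_g=\{f\in S\mid gf\in\cY\cap\ker\phi_0\}$. The following are equivalent:
\begin{itemize}
\item[(1)] some $\phi\in\Phi$ is injective on $S$;
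\item[(2)] almost every $\phi\in\Phi$ is injective on $S$;
\item[(3)] $\dim S_g\le\deg g$ for every monic $g$;
\item[(4)] $\dim S_g\le\deg g$ for every monic divisor $g$ of the minimal polynomial of $s$ on $\cX/\cY$.
\end{itemize}
\end{lemma}
\begin{proof}
Every $\phi\in\Phi$ maps $S_g$ into $\ker g\ddt$, so (1) implies (3). It remains to show that (4) implies (2).

Identify $\cX/\cY$ with $\R^{1\times r}$, where $s$ acts by right multiplication with a matrix $F$. If $\zeta$ denotes the class of $f$, the elements of $\Phi$ are
\[
\phi_z(f)=\phi_0(f)+\zeta\mathrm e^{F(\cdot+1)}z,\qquad z\in\R^r.
\]
The \emph{order} of $\zeta$ is the monic polynomial $g$ of least degree with $\zeta g(F)=0$. The vectors $\zeta F^j$, $j<\deg g$, are then independent, and so
\begin{equation}\label{eq:onto}
z\mapsto\zeta\mathrm e^{F(\cdot+1)}z\quad\text{maps $\R^r$ onto }\ker g\ddt.
\end{equation}

Fix a Euclidean norm on $S$. Let $\Omega_g$ be the set of unit vectors in $S_g$ whose class has order exactly $g$. It is open in the unit sphere of $S_g$. Suppose that $\phi_z(f)=0$ for a unit vector $f\in S$, and let $g$ be the order of its class. Then $g$ divides the minimal polynomial of $F$, $gf\in\cY$, and $\phi_0(gf)=\phi_z(gf)=0$. Hence $f\in\Omega_g$.

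By \eqref{eq:onto}, the smooth map $\Omega_g\times\R^r\to\ker g\ddt$, $(f,z)\mapsto\phi_z(f)$, is a submersion. Its zero set is empty or a manifold of dimension $\dim S_g-1+r-\deg g$. By (4) this is less than $r$, so the projection of the zero set to $\R^r$ has measure zero. Only finitely many $g$ occur, which proves (2).
\end{proof}

\section{A sharp fundamental lemma}\label{sec:FL}

Throughout this section, $L$ and $K$ are integers with $L\ge K\ge\lag+1$.

\subsection{Persistency of excitation}

\begin{definition}
An input $u\in L^2(\I,\R^m)$ is \emph{persistently exciting of order} $N\ge1$ if $\cN(u)$ has no nonzero element of degree less than $N$.
\end{definition}

For $u\in H^{N-1}$ this says that $\int_\I\Lambda_N(u)\Lambda_N(u)^\top\mathrm dt$ is positive definite, so it agrees with the notions in \cite{RCW1,SFRW}. All inputs in our lower bounds are analytic, so those bounds hold under either definition.

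For $w=\col(u,y)\in L^2$ let $\Lambda(w)=\col(\Lambda_L(u),\Lambda_K(y))$, a vector of distributions. To obtain a Gramian for nonsmooth data we use the familiar device of repeated integration. With $(Vf)(t)=\int_{-1}^tf$, put
\[
\widetilde\Lambda(w)=(I-P_{L-1})\Lambda(V^{L-1}w)\in L^2,\qquad
\Gamma(w)=\int_\I\widetilde\Lambda(w)\widetilde\Lambda(w)^\top\,\mathrm dt.
\]
These involve only $w$ and its iterated integrals. For a row vector $\theta$, the function $\theta\widetilde\Lambda(w)$ vanishes if and only if the $(L-1)$st derivative of $\theta\Lambda(V^{L-1}w)$ does. Therefore
\begin{equation}\label{eq:ker}
\theta\Gamma(w)=0\iff\theta\widetilde\Lambda(w)=0\iff\theta\Lambda(w)=0.
\end{equation}
In particular, for $w\in H^{L-1}$ the matrix $\Gamma(w)$ has the same image as the Gramian $\int_\I\Lambda(w)\Lambda(w)^\top\mathrm dt$ of \cite{SFRW}. All results below then hold for that Gramian as well.

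\subsection{Informative data}

We call $\overline w\in\B$ \emph{informative} if $\phi_{\overline w}$ is injective on $\cM_L$. This property is equivalent to the conclusion of the fundamental lemma in \cite[Section~4.2]{SFRW}. The proof follows that paper, with adjustments for nonsmooth trajectories.

\begin{proposition}\label{prop:rep}
For $\overline w\in\B$ the following are equivalent:
\begin{itemize}
\item[(1)] $\overline w$ is informative;
\item[(2)] $\rank\Gamma(\overline w)=Lm+n$;
\item[(3)] a function $w\in H^{L-1}$ belongs to $\B$ if and only if $\Lambda(w)=\Gamma(\overline w)\gamma$ for some $\gamma\in L^2(\I,\R^{Lm+Kp})$.
\end{itemize}
In this case, a function $w\in L^2$ belongs to $\B$ if and only if $\widetilde\Lambda(w)=\Gamma(\overline w)\gamma$ for some such $\gamma$.
\end{proposition}
\begin{proof}
Differentiating \eqref{eq:sys} gives, for $w\in\B$,
\[
\Lambda(w)=\mathcal S\begin{bmatrix}\Lambda_L(u)\\x\end{bmatrix},\qquad
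\mathcal S=\begin{bmatrix}I_{Lm}&0\\ *&\cO_{K-1}\end{bmatrix},
\]
with a constant injective matrix $\mathcal S$. Identifying $\R^{1\times(Lm+n)}$ with $\cM_L$, we have $\theta\Lambda(w)=\phi_w(\theta\mathcal S)$, and $\theta\mapsto\theta\mathcal S$ is onto. By \eqref{eq:ker}, $\im\Gamma(\overline w)\subset\im\mathcal S$ and $\rank\Gamma(\overline w)=\dim\phi_{\overline w}(\cM_L)$. So (1) and (2) are both equivalent to $\im\Gamma(\overline w)=\im\mathcal S$.

We claim that $w\in L^2$ lies in $\B$ if and only if $\theta\Lambda(w)=0$ whenever $\theta\mathcal S=0$. Necessity was just shown. For sufficiency, subtract a trajectory with the same input, so that $u=0$. Then $\Lambda_K(y)=\cO_{K-1}\xi$ for a vector $\xi$ of distributions. Comparing consecutive block rows gives $\cO_{K-2}(\dot\xi-A\xi)=0$. Since $K>\lag$, it follows that $\dot\xi=A\xi$. As $y=C\xi$, the claim is proved.

Together with \eqref{eq:ker}, the claim shows that (2) implies (3) and the last assertion. Conversely, the values $\Lambda(w)(0)$ of smooth trajectories fill $\im\mathcal S$. Thus (3) forces $\im\mathcal S\subset\im\Gamma(\overline w)$.
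\end{proof}

\begin{theorem}[Exact criterion]\label{thm:crit}
For $u\in L^2(\I,\R^m)$ and a monic polynomial $g$, let $S_g(u)=\{f\in\cM_L\mid gf\in\cN(u)\}$. If
\begin{equation}\label{eq:crit}
\dim S_g(u)\le\deg g
\end{equation}
for every monic divisor $g$ of the minimal polynomial of $A$, then the trajectory with input $u$ is informative for almost every $x^0\in\R^n$. If \eqref{eq:crit} fails for some monic $g$, then it is informative for no $x^0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ext} with $\cX=\cM$, $\cY=\cU$ and $S=\cM_L$, taking for $\phi_0$ the homomorphism of the trajectory with input $u$ and $x^0=0$. In the notation of its proof, $F=A$ and $z=x^0$.
\end{proof}

We call $u$ \emph{deficient} in the second case.

\begin{remark}
Suppose that the minimal polynomial $\chi$ of $A$ has degree $n$. Let $u$ be persistently exciting of order $L$ and nonresonant, in the sense that $\chi\eta\in\cN(u)$ with $\eta\in\cU$ implies $\eta\in\cN(u)$. For $g\mid\chi$ we then have $S_g(u)\cap\cU=0$. So $S_g(u)$ embeds into the left kernel of $g(A)$, which has dimension $\deg g$, and $u$ is not deficient. This is a multi-input version of the result of Yang and Lee~\cite{YL}. Any excess over $L$ is thus caused by resonance or by several nontrivial invariant factors of $A$.
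\end{remark}

\subsection{Optimal excitation orders}

Let $\Nall$ be the least $N$ such that every input that is persistently exciting of order $N$ yields an informative trajectory for \emph{all} initial states. Define $\Nae$ in the same way with \emph{almost all} initial states. If there is no such $N$, the value is $\infty$. By Theorem~\ref{thm:crit}, $\Nae>N$ if and only if some deficient input is persistently exciting of order $N$. The next two lemmas bound the excitation order of deficient inputs from both sides.

\begin{lemma}\label{lem:upper}
Assume \eqref{eq:H}, and let $u$ be deficient and persistently exciting of order $N\ge L$. Then there are a monic $g$ and a submodule $\cP\subset\cF$ of rank $k\in\{1,\dots,m\}$ with $g\cP\subset\cN(u)$ and
\begin{align}
\deg g&<\nun+(L-\alpha_1)+\dots+(L-\alpha_k),\label{eq:degg}\\
k(N-L)&<\nun+\varepsilon_1+\dots+\varepsilon_{k-1}.\label{eq:key}
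\end{align}
Here $\alpha_1\le\dots\le\alpha_k$ are the degrees of a reduced basis of $\cP$, and $\varepsilon_1\ge\varepsilon_2\ge\dots$ are the degrees of the invariant factors of $\cP/(\cP\cap\cU)$. Moreover, $\varepsilon_i\le\delta_i$.
\end{lemma}
\begin{proof}
Choose $g$ with $\dim S_g(u)>d:=\deg g$, and let $\cP$ be the module generated by $\iota(S_g(u))$. Then $g\cP\subset\cN(u)$. If $\cP=0$, then $S_g(u)$ lies in the cyclic module $\cT$ and is annihilated by $g$, which forces $\dim S_g(u)\le d$. Hence $k\ge1$.

Since $\cP$ is generated by elements of degree less than $L$, \eqref{eq:red} shows that all $\alpha_i<L$. Also $\dim\cP_L\ge\dim\iota(S_g(u))>d-\nun$. This gives \eqref{eq:degg} and
\begin{equation}\label{eq:PN}
\dim\cP_N=\dim\cP_L+k(N-L)>d-\nun+k(N-L).
\end{equation}
By persistency of excitation, $\cP_N$ embeds into $X=\cP/(\cP\cap\cN(u))$. We now bound $\dim X$.

The module $X$ has $k$ generators and is annihilated by $g$. Its invariant factors therefore satisfy $a_k\mid\dots\mid a_1\mid g$. The submodule $X_0=(\cP\cap\cU)/(\cP\cap\cN(u))$ embeds into $\Dp$ via $\eta\mapsto\eta\ddt u$, so it is cyclic. The quotient $X/X_0=\cP/(\cP\cap\cU)$ embeds into $\cF/\cU$. By \eqref{eq:FU}, its invariant factors $\psi_i$ divide $\mu_i$, whence $\varepsilon_i\le\delta_i$.

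The module $\psi_i(X/X_0)$ is generated by $i-1$ elements and $\psi_iX\cap X_0$ is cyclic. So $\psi_iX$ is generated by $i$ elements. This implies $a_{i+1}\mid\psi_i$, for otherwise one prime would divide all $a_j/\gcd(a_j,\psi_i)$ with $j\le i+1$. (This is a special case of the S\'a--Thompson interlacing relations, cf.~\cite{Th}.) Consequently
\[
\dim\cP_N\le\dim X\le d+\varepsilon_1+\dots+\varepsilon_{k-1},
\]
and \eqref{eq:PN} yields \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $1\le k\le m$. Put $g=\tau$ if $k=1$ and $g=\tau\mu_1$ otherwise. If $N\ge\max\{1,\deg g\}$ and $k(N-L)<\nun+\delta_1+\dots+\delta_{k-1}$, then some analytic deficient input is persistently exciting of order $N$.
\end{lemma}
\begin{proof}
Let $d=\deg g$. For $i<k$ choose a strictly proper $f_i^0\in\cF$ whose class generates the $i$th summand in \eqref{eq:FU}. Put
\[
f_i=f_i^0+s^{N-\delta_i}\mathbf e_i+z_i\quad(i<k),\qquad f_k=s^{N-d}\mathbf e_m,
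\]
where the $z_i$ are the rows of a constant $(k-1)\times m$ matrix $Z$. For small real $Z$, the $f_i$ have the degrees $N-\delta_1,\dots,N-\delta_{k-1},N-d$ and independent leading coefficients.

Let $Q(s)$ be the polynomial matrix with rows $\mu_if_i$, $i<k$. We claim that $Z$ can be chosen so that $Q(\lambda)$ has full row rank for all $\lambda\in\C$. For $k=1$ there is nothing to prove. Let $k\ge2$ and allow complex $Z$ for the moment.

If $\mu_1(\lambda)\ne0$, the $Z$ for which $Q(\lambda)$ loses rank form a translate of the variety of rank-deficient matrices. This variety has codimension $m-k+2\ge2$. The translate depends rationally on $\lambda$, so the union over these $\lambda$ lies in a proper algebraic set.

Now let $\lambda$ be one of the finitely many roots of $\mu_1$. The rows of $Q(\lambda)$ with $\mu_i(\lambda)=0$ do not depend on $Z$, and they are independent. Indeed, a relation $\sum c_i(\mu_if_i)(\lambda)=0$ among them makes $\sum c_i\frac{\mu_i}{s-\lambda}f_i$ a polynomial. Its class in the complexification of \eqref{eq:FU} then vanishes, so all $c_i=0$. The other rows take arbitrary values as $Z$ varies. Hence $Q(\lambda)$ has full rank outside a proper algebraic set. A proper algebraic set does not contain all small real $Z$, which proves the claim.

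Let $\cN\subset\cU$ be generated by $\mu_1f_1,\dots,\mu_{k-1}f_{k-1}$ and $gf_k$. By the claim and the Smith form, the rows of $Q$ extend to a basis of $\cU$. Thus $\cU/\cN$ is a free module modulo one element, and its torsion part is cyclic. Lemma~\ref{lem:input} gives $u$ with $\cN(u)=\cN$. The generators of $\cN$ form a reduced basis and all have degree $N$. So $u$ is persistently exciting of order $N$.

Let $\cP$ be generated by $f_1,\dots,f_k$. If $\iota(f)=f_i$ with $i<k$, then $\mu_if\in\cN+\cT$, and hence $gf\in\cN$. Also $gf_k\in\cN$ and $g\cT=0$. Therefore $\iota^{-1}(\cP_L)\subset S_g(u)$, and \eqref{eq:red} gives
\[
\dim S_g(u)\ge\nun+\sum_{i<k}(L-N+\delta_i)+(L-N+d)>d.
\]
By Theorem~\ref{thm:crit}, $u$ is deficient.
\end{proof}

We can now state the main result.

\begin{theorem}[Sharp fundamental lemma]\label{thm:main}
Let
\[
\sigma=\max_{1\le k\le m}\left\lceil\frac{\nun+\delta_1+\dots+\delta_{k-1}}{k}\right\rceil.
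\]
\begin{itemize}
\item[(1)] If $\B$ is controllable, then $\Nall=L+\delta_1$. Otherwise $\Nall=\infty$.
\item[(2)] If \eqref{eq:H} fails, no trajectory is informative. If \eqref{eq:H} holds, then $\Nae\le L+\sigma$.
\item[(3)] Under \eqref{eq:H}, we have $\Nae=L+\sigma$ if $m=1$ or $L+\sigma>\nun+\delta_1$. In particular, this holds whenever $2L>n$.
\item[(4)] Fix $n,m\ge1$ and $L\ge2$. The maximum of $\Nae$ over all controllable behaviors with McMillan degree $n$, $m$ inputs and lag less than $L$ is
\[
L\quad\text{if }m=1,\qquad L+\lceil n/2\rceil\quad\text{if }m\ge2.
\]
\end{itemize}
\end{theorem}
\begin{proof}
(1) If $\B$ is uncontrollable and $x^0=0$, then $\phi_w$ vanishes on $\cT\ne0$. So let $\B$ be controllable, and identify $\cM$ with $\cF$. If $0\ne f\in\cM_L$ and $\phi_w(f)=0$, then $\mu_1f$ is a nonzero element of $\cN(u)$ of degree less than $L+\delta_1$. Hence $\Nall\le L+\delta_1$.

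Conversely, choose $\zeta$ of order $\mu_1$ and put $f=(\zeta,s^{L-1}\mathbf e_1)$. Lemma~\ref{lem:input} gives an input with $\cN(u)=\R[s]\mu_1f$. It is persistently exciting of order $L+\delta_1-1$. For every initial state we have $\phi_w(f)\in\ker\mu_1\ddt$. By \eqref{eq:onto}, $\phi_w(f)=0$ for a suitable $x^0$.

(2) An informative trajectory embeds $\cT\subset\cM_L$ into $\Dp$. Then $\cT$ is cyclic and \eqref{eq:H} holds. For $N=L+\sigma$, inequality \eqref{eq:key} contradicts the definition of $\sigma$. So no deficient input is persistently exciting of that order.

(3) Apply Lemma~\ref{lem:lower} with $N=L+\sigma-1$ and an index $k$ at which the maximum is attained. If $k=1$, then $\sigma=\nun$ and $N\ge\deg g$. Otherwise $N\ge\deg g$ is the hypothesis. For $m\ge2$ we have $\sigma\ge(\nun+\delta_1)/2$, so $2L>n$ implies this hypothesis.

(4) Here $\nun=0$. Thus $\sigma=0$ if $m=1$, which settles that case by (3), and $\sigma\le\lceil n/2\rceil$ in general. For $m\ge2$ put $N=L+\lceil n/2\rceil-1$ and $d=2L+n-1\ge2N$, and choose distinct real numbers $\lambda_1,\dots,\lambda_d$. Let $A=\diag(\lambda_1,\dots,\lambda_n)$, $C=I$ and $D=0$, and let the $j$th row of $B$ be $(\lambda_j^N,-1,0,\dots,0)$. This system is controllable and has lag $1$. Take
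\[
u_1=\sum_{i=1}^d\mathrm e^{\lambda_it},\qquad u_2=u_1^{(N)},\qquad u_l=\exp(lt^2)\quad(l\ge3).
\]
If $\eta\in\cN(u)$ has degree less than $N$, then $\eta_l=0$ for $l\ge3$, and $\eta_1+s^N\eta_2$ has $d\ge2N$ roots. So $\eta=0$, and $u$ is persistently exciting of order $N$.

The $j$th entry of $Bu$ is $\sum_i(\lambda_j^N-\lambda_i^N)\mathrm e^{\lambda_it}$, which has no term $\mathrm e^{\lambda_jt}$. For every $x^0$, the functions $x_j$ therefore lie in the span of $\mathrm e^{\lambda_1t},\dots,\mathrm e^{\lambda_dt}$. So do $u_1^{(i)}$ and $u_2^{(i)}$ for $i<L$. These are $d+1$ functions in a space of dimension $d$, so $u$ is deficient.
\end{proof}

The condition $2L>n$ covers the choice $L=n+1$. Since $n\le p\,\lag$, it also covers every admissible $L$ for systems with at most two outputs. For a controllable system with $\delta_1=n$ and $m\ge2$, the two optimal orders are then $\Nall=L+n$ and $\Nae=L+\lceil n/2\rceil$.

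\subsection{Small depth}

The formula $\Nae=L+\sigma$ does not extend to all $L$. For two inputs, the correct formula involves the controllability indices $\kappa_1\ge\dots\ge\kappa_m\ge0$. For controllable $\B$ and $j\ge0$ we have
\[
\dim\cF_{-j}=n-\rank\begin{bmatrix}B&\cdots&A^{j-1}B\end{bmatrix}=\sum_i\max\{\kappa_i-j,0\}
\]
and $\dim\cF_j=n+jm$. By \eqref{eq:red}, a reduced basis of $\cF$ therefore has the degrees $-\kappa_1,\dots,-\kappa_m$.

\begin{proposition}\label{prop:two}
If $\B$ is controllable and $m=2$, then for every $L\ge\lag+1$
\[
\Nae=L+\min\{\lceil\delta_1/2\rceil,\ L+\kappa_2\}.
\]
\end{proposition}
\begin{proof}
Theorem~\ref{thm:main} gives $\Nae\le L+\lceil\delta_1/2\rceil$. Let $u$ be deficient and persistently exciting of order $N\ge L$. In Lemma~\ref{lem:upper}, \eqref{eq:key} excludes $k=1$. The elements of $\cF$ of degree less than $-\kappa_2$ are multiples of one basis vector, so $\alpha_2\ge-\kappa_2$. Since $g\cP\subset\cN(u)$, \eqref{eq:degg} gives
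\[
N\le\deg g+\alpha_1<2L-\alpha_2\le2L+\kappa_2.
\]
This proves the upper bound.

Now let $N$ be the asserted value minus one. Let $g$ be a monic multiple of $\mu_1$ of degree $d=2L+n-1$, so that $g\cF\subset\cU$. Every input with $g\cF\subset\cN(u)$ is deficient, because $S_g(u)=\cM_L$ has dimension $d+1$. To find such an input that is persistently exciting of order $N$, we apply Lemma~\ref{lem:ext} with $\cX=\cU$, $\cY=g\cF$, $\phi_0=0$ and $S=\cU_N$. It suffices to check that
\[
\dim\cG_N\le d-\deg h,\qquad\cG=\cU\cap h\cF,
\]
for every monic divisor $h$ of $g$, since $\cG_N=S_{g/h}$.

Let $\beta_1\le\beta_2$ be the degrees of a reduced basis of $\cG$. Then $\beta_1\ge\deg h-\kappa_1$. Since $\cF$ is free of rank two, we have $n=\delta_1+\delta_2$, and \eqref{eq:FU} gives
\[
\beta_1+\beta_2=\dim\cU/\cG=2\deg h-\dim\cF/(\cU+h\cF)\ge\deg h-\delta_2.
\]
By \eqref{eq:red}, $\dim\cG_N=\max\{0,N-\beta_1,2N-\beta_1-\beta_2\}$. Each term is at most $d-\deg h$, because $N\le2L+\kappa_2-1$ and $2N\le2L+\delta_1-1$.
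\end{proof}

With three inputs, even $A$ and the controllability indices together do not determine $\Nae$.

\begin{example}\label{ex:three}
Let $L\ge2$, $\kappa\ge3L$, $n=3\kappa$ and $N=L+\kappa$. Take $A=\diag(\lambda_1,\dots,\lambda_n)$ with distinct positive entries, $C=I$ and $D=0$. Consider the matrices $B'$ and $B''$ with rows
\[
b_j'=(1,\lambda_j^\kappa,\lambda_j^{2\kappa}),\qquad
b_j''=\begin{cases}(\lambda_j^N,-1,-\lambda_j),&j\le2\kappa+1,\\(0,0,1),&j>2\kappa+1.\end{cases}
\]
We use Descartes' rule: a nonzero polynomial with at most $q$ terms has fewer than $q$ positive roots.

Both systems have the controllability indices $(\kappa,\kappa,\kappa)$. This amounts to showing that a polynomial column $r$ of degree less than $\kappa$ vanishes if $b_jr(\lambda_j)=0$ for all $j$. For $B'$ this is clear. For $B''$, Descartes' rule gives $s^Nr_1-r_2-sr_3=0$. So $r_1=0$, $r_2=-sr_3$ and $\deg r_3<\kappa-1$, and the last $\kappa-1$ rows give $r_3=0$.

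\emph{For $B'$ we have $\Nae\le N$.} Otherwise Lemma~\ref{lem:upper} applies. Since $\varepsilon_1\le3\kappa$ and $\varepsilon_2=0$, \eqref{eq:key} forces $k=2$ and $\varepsilon_1>2\kappa$. Let $f_1,f_2$ be a reduced basis of $\cP$, and let $\psi$ be the product of the factors $s-\lambda_j$ over the poles of $f_1$ and $f_2$. Then $\deg\psi=\varepsilon_1$ and $\psi\mid g$. The residues of $f_1,f_2$ at $\lambda_j$ are multiples of $b_j'$. Hence the cross product $r=\psi\,(f_1\times f_2)^\top$ is a nonzero polynomial vector. By \eqref{eq:degg}, its degree is $\varepsilon_1+\alpha_1+\alpha_2<2L$. Taking residues in $f_ir=0$ gives $b_j'r(\lambda_j)=0$ at each root of $\psi$. So the nonzero polynomial $r_1+s^\kappa r_2+s^{2\kappa}r_3$ has more than $2\kappa$ positive roots but at most $6L\le2\kappa$ terms, a contradiction.

\emph{For $B''$ we have $\Nae>N$.} Let $d=2N-1$, so that $2\kappa+1\le d\le n$, and put
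\[
u_1=\sum_{i=1}^d\mathrm e^{\lambda_it},\qquad u_3=\exp(t^2),\qquad u_2=u_1^{(N)}-\dot u_3.
\]
If $\eta\in\cN(u)$ has degree less than $N$, then $\eta_3=s\eta_2$. Thus $\eta_1+s^N\eta_2$ has degree less than $d$ and $d$ roots, and $\eta=0$. So $u$ is persistently exciting of order $N$. For $j\le2\kappa+1$, the function $\xi_j=x_j-u_3$ satisfies $\dot\xi_j=\lambda_j\xi_j+\lambda_j^Nu_1-u_1^{(N)}$. As before, it lies in the span of $\mathrm e^{\lambda_1t},\dots,\mathrm e^{\lambda_dt}$ for every $x^0$. So do $u_1^{(i)}$ for $i<L$ and $(u_2+\dot u_3)^{(i)}$ for $i<L-1$. These functions are the images of $d+1$ independent elements of $\cM_L$, so $u$ is deficient.\hfill\qed
\end{example}

\section{Data-driven optimal control}\label{sec:LQR}

\subsection{The optimality gap}
Let $\B$ be controllable. The LQR problem of \cite{SFRW} is to minimize
\[
J(w)=\norm{y}^2+\norm{u^{(\lag)}}^2
\]
over $w\in\B\cap H^{\lag}$, with a prescribed feasible value of $\Lambda_\lag(w)(-1)$. Let $w^\star$ be the minimizer, and let $w^N$ be the minimizer among polynomial trajectories of degree less than $N$. Given any informative $\overline w$, Proposition~\ref{prop:rep} allows us to replace the constraint $w\in\B$ by $\Lambda(w)=\Gamma(\overline w)\gamma$ with a polynomial $\gamma$ of degree less than $N$. Hence the data-driven quadratic program of \cite{SFRW} computes $w^N$ under the weaker hypotheses of Theorem~\ref{thm:main}.

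The state $z=\col(x,\Lambda_\lag(u))$ and the input $\nu=u^{(\lag)}$ obey a controllable linear system, and the initial condition prescribes $z(-1)$. By the Brunovsk\'y normal form~\cite{Br}, there are integers $k_1\ge\dots\ge k_m\ge1$, invertible matrices $T,W$ and a matrix $G$ such that its trajectories are
\[
z=T\col\bigl(\Lambda_{k_1}(\ell_1),\dots,\Lambda_{k_m}(\ell_m)\bigr),\qquad\nu=Gz+Wv,\qquad v_i=\ell_i^{(k_i)}.
\]
Feasible trajectories correspond bijectively to $v\in L^2(\I,\R^m)$. Each of $w$ and $\ell$ arises from the other by a differential operator with constant coefficients. For $N\ge k_1$, it follows that $w$ is a polynomial of degree less than $N$ if and only if $v$ lies in
\[
X_N=\{v\mid v_i\text{ is a polynomial of degree less than }N-k_i,\ i=1,\dots,m\}.
\]

By the minimum principle, the optimal state and its costate solve a linear system with constant coefficients. So $w^\star$ and the corresponding $v^\star$ are exponential polynomials, and they have the same nonzero exponents. If there are none, then $w^N=w^\star$ for large $N$. Otherwise let $\rho>0$ be the largest modulus of an exponent.

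\begin{theorem}[Exact convergence rate]\label{thm:gap}
If $w^\star$ is not a polynomial, then as $N\to\infty$
\[
J(w^N)-J(w^\star)=(1+o(1))\min_{v\in X_N}\norm{W(v^\star-v)}^2=N^{O(1)}\Bigl(\frac{\mathrm e\rho}{2N}\Bigr)^{2N}.
\]
Here $N^{O(1)}$ denotes a factor between $N^{-c}$ and $N^c$ for some constant $c$.
\end{theorem}

The scale $(\mathrm e\rho/2N)^N$ is the classical one for polynomial approximation of entire functions of exponential type, cf.~\cite{Va}. The theorem shows that the dynamics and the initial condition do not alter it.

\begin{proof}
Let $a(v)$ be the cost of the trajectory with parameter $v$ and $z(-1)=0$, and let $b(v)=\norm{Wv}^2$. The map $v\mapsto z$ is compact in $L^2$, so $a(v)=b(v)+\langle v,\mathcal Kv\rangle$ with a compact operator $\mathcal K$. Since $a(v)\ge\norm{\nu}^2$ and $v=W^{-1}(\nu-Gz)$ depends boundedly on $\nu$, both forms are equivalent to $\norm{v}^2$. Optimality of $w^\star$ gives $J(w)-J(w^\star)=a(v^\star-v)$ for every feasible $w$.

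Let $r_N$ and $r_N'$ be the residuals of the best approximations to $v^\star$ from $X_N$ with respect to $a$ and $b$. They are nonzero and orthogonal to $X_N$ in the respective inner products. The spaces $X_N$ increase and have dense union, so the normalized residuals tend weakly to zero. By compactness of $\mathcal K$, the ratio $a/b$ tends to $1$ along both sequences. The inequalities $a(r_N)\le a(r_N')$ and $b(r_N')\le b(r_N)$ now give the first equality.

Up to constant factors, $b(r_N')$ lies between $\norm{(I-P_{N-k_m})v^\star}^2$ and $\norm{(I-P_{N-k_1})v^\star}^2$. To estimate these, write $v^\star(t)=E\mathrm e^{Ft}f$ with $F$ of minimal size $q$. Then $(F,E)$ is observable, $f$ is a cyclic vector, and $F$ has spectral radius $\rho$. Hence $|F^jf|=j^{O(1)}\rho^j$. By Rodrigues' formula, the Legendre coefficients $\hat v_j$ of $v^\star$ satisfy
\begin{equation}\label{eq:rod}
(2j-1)!!\,\hat v_j=\int_\I(v^\star)^{(j)}\,\mathrm d\omega_j=E\bigl(I+O(1/j)\bigr)F^jf.
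\end{equation}
Here $\omega_j$ is the probability measure with density proportional to $(1-t^2)^j$, which has mean zero and variance $1/(2j+3)$. By observability, for large $j$ the sum of the norms of $q$ consecutive terms \eqref{eq:rod}, starting at $j$, is comparable to $|F^jf|$. Therefore
\[
\norm{(I-P_M)v^\star}^2=\sum_{j\ge M}\frac{2|\hat v_j|^2}{2j+1}=M^{O(1)}\frac{\rho^{2M}}{((2M-1)!!)^2}.
\]
Finally, $(2M-1)!!\sim\sqrt2\,(2M/\mathrm e)^M$, and a bounded shift of $M$ changes only the polynomial factor.
\end{proof}

\subsection{Numerical example}
The example in \cite[Section~5.2]{SFRW} has $\dot x=-x+u$, $x(-1)=1$ and the cost $\norm{x}^2+\norm{u}^2$. The proof above applies with $z=x$, $\nu=u$, $v=\dot x$, $W=1$ and $k_1=1$. The optimal state satisfies $\ddot x^\star=2x^\star$, with $x^\star(0)\approx0.2454$ and $\dot x^\star(0)\approx-0.3401$. As both values are nonzero, \eqref{eq:rod} shows that the first omitted Legendre coefficient dominates. Thus
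\[
J(w^N)-J(w^\star)\sim\frac{2}{2N-1}\left(\frac{(x^\star)^{(N)}(0)}{(2N-3)!!}\right)^2.
\]
For $N=7,8,9$ the right-hand side is approximately $1.05\cdot10^{-8}$, $1.13\cdot10^{-10}$ and $8.5\cdot10^{-13}$. The gaps reported in \cite{SFRW} are $1.25\cdot10^{-8}$, $1.30\cdot10^{-10}$ and $9.72\cdot10^{-13}$.

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:crit} decides, for every system and every square integrable input, whether the continuous-time fundamental lemma holds for almost all initial states or for none. Theorem~\ref{thm:main} gives the optimal excitation orders, and Theorem~\ref{thm:gap} gives the accuracy of the resulting polynomial optimal control scheme.

For an individual system outside the ranges of Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:two}, we have the exact criterion and the bound $\Nae\le L+\sigma$, but no closed formula. By Example~\ref{ex:three}, such a formula would need finer data than the invariant factors and the controllability indices. All results assume exact measurements, and quantitative versions for noisy data are not addressed here.

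\end{document}
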